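\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\su}{\succcurlyeq}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\arraystretch}{1.15}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Unipotent generation of exceptional groups]{Unipotent generation of exceptional groups \\ via subgroups of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness has determined which tuples of conjugacy classes of elements of order $p$ in an exceptional algebraic group of characteristic $p$ contain generators of a Zariski dense subgroup. We give a short proof of his theorem. The main point is that only subgroups containing a maximal torus can obstruct generation. This reduces the problem to comparing the dimensions of unipotent classes in the group and in a few subsystem subgroups. The proof uses neither Green functions nor the classification of maximal subgroups. It also confirms Burness's conjecture that, in good characteristic, the answer is the same for unipotent classes of any order.
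\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $k$ is an algebraically closed field of characteristic $p \geqs 0$ that is not an algebraic extension of a finite field, and $G$ is a simple algebraic group over $k$. For $x \in G^t$ we write $G(x)$ for the smallest closed subgroup containing the entries of $x$. Given nontrivial unipotent classes $\C_1, \ldots, \C_t$ with $t \geqs 2$, put
\[
X = \C_1 \times \cdots \times \C_t, \qquad \Delta = \{x \in X \,:\, G(x) = G\}.
\]
We say that the tuple $(\C_1, \ldots, \C_t)$ \emph{generates} if $\Delta$ is non-empty.

The question of which tuples of classes generate was answered by Gerhardt \cite{Ger} for special linear groups. Burness, Gerhardt and Guralnick treated classes of prime order in the other classical groups \cite{BGG2}, and showed that five non-central classes always suffice in an exceptional group \cite{BGG1}. Burness \cite{B} then solved the problem for classes of elements of order $p$ in exceptional groups. Our purpose is to give a simpler proof of his theorem.

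Write $\C \pr \C'$ if $\C$ lies in the closure of $\C'$, and compare tuples of equal length entry by entry. Unipotent classes are labelled as in \cite{LS}.

\begin{theorem}\label{t:main}
Let $G$ be of exceptional type and assume that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $p>0$, each $\C_i$ consists of elements of order $p$, and $p \geqs 3$ if $t=2$;
\item[{\rm (b)}] $p$ is zero or a good prime for $G$.
\end{itemize}
Then $\Delta$ is empty if and only if $(\C_1, \ldots, \C_t) \pr (\C_1', \ldots, \C_t')$ for some tuple $(\C_1', \ldots, \C_t')$ in Table \ref{tab:max}, up to reordering, and up to a graph automorphism when $(G,p) = (G_2,3)$ or $(F_4,2)$.
\end{theorem}

\begin{table}[h]
{\small
\[
\begin{array}{lll} \hline
G & (\C_1', \ldots, \C_t') & K \\ \hline
G_2 & (A_1,A_1,A_1),\ (A_1,G_2(a_1)) & A_2 \\
F_4,\ p \ne 2 & (A_1,A_1,A_1,A_1),\ (A_1,A_1,A_2),\ (A_1,\tA_1,\tA_1), & B_4 \\
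 & (A_1,B_3),\ (\tA_1,\tA_2),\ (\tA_1,B_2),\ (A_2,A_2) & \\
F_4,\ p=2 & (A_1,A_1,A_1,A_1),\ (A_1,A_1,A_1\tA_1),\ (A_1,(\tA_1)_2,(\tA_1)_2) & B_4 \\
E_6 & (A_1,A_1,A_1,A_1),\ (A_1,A_1,A_2),\ (A_1,A_1^2,A_1^2), & D_5 \\
 & (A_1,A_4),\ (A_1,D_4),\ (A_1^2,A_2^2),\ (A_1^2,A_3),\ (A_2,A_2) & \\
E_7 & (A_1,A_1,A_1,A_1),\ (A_1,A_1,A_2A_1),\ (A_1,(A_5)^{(1)}),\ (A_1,D_5(a_1)),\ (A_2,A_2A_1) & E_6 \\
E_7 & (A_1,(A_1^3)^{(1)},(A_1^3)^{(1)}),\ ((A_1^3)^{(1)},A_2A_1^3),\ ((A_1^3)^{(1)},(A_3A_1)^{(1)}) & D_6 \\
E_8 & (A_1,A_1,A_1,A_1^2),\ (A_1,A_1,A_3),\ (A_1,A_1^2,A_2), & E_7 \\
 & (A_1,D_4A_2),\ (A_1,D_5),\ (A_1^2,D_4),\ (A_2,A_3) & \\ \hline
\end{array}
\]}
\caption{The tuples in Theorem \ref{t:main}, with the subgroups $K$ used in Section \ref{ss:empty}}
\label{tab:max}
\end{table}

\begin{remk}
We comment on the relation to \cite{B}.
\begin{itemize}
\item[(i)] Case (a) is \cite[Theorem 1]{B}. There the tuples with $\Delta$ empty are written out individually in Tables A and B. By the closure diagrams in \cite{Spal}, these are exactly the tuples lying below an entry of Table \ref{tab:max}, subject to the conventions of the theorem.
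\item[(ii)] Case (b) was conjectured in \cite[Remark 3(e)]{B}. It needs no extra work here.
\item[(iii)] Table \ref{tab:max} differs from the condensed list in \cite[Corollary 2]{B} in two respects. It has a separate row for $(F_4,2)$, and it includes $((A_1^3)^{(1)},A_2A_1^3)$, which occurs in \cite[Table B]{B} and lies below no other entry.
\end{itemize}
\end{remk}

The proof in \cite{B} bounds the dimensions of fixed point spaces on $G/H$ as $H$ runs through the positive dimensional maximal subgroups, which were classified in \cite{LS04} (with one later addition). Parabolic subgroups are handled by computing with Green functions. That proof also draws on the fixed point bounds of \cite{BGG1}, on the results for classical groups in \cite{BGG2,Ger}, and on a theorem about products of classes that excludes finite subgroups. We use none of these. Instead, both directions of Theorem \ref{t:main} come from a single inequality. For a closed subgroup $H$ and a unipotent class $\C$, set
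\[
\delta_H(\C) = \dim \C - \dim(\bar{\C} \cap H), \qquad \delta_H(X) = \sum_{i=1}^t \delta_H(\C_i).
\]

\begin{theorem}\label{t:crit}
Let $G$ be any simple algebraic group over $k$.
\begin{itemize}
\item[{\rm (i)}] If $\delta_K(X) \leqs \dim G/K$ for some proper connected semisimple subgroup $K$, then $\Delta$ is empty.
\item[{\rm (ii)}] If $\Delta$ is empty, then $\delta_H(X) \leqs \dim G/H$ for some proper reductive subgroup $H$ of maximal rank, possibly disconnected.
\end{itemize}
\end{theorem}

The reason for (ii) is as follows. If a generic tuple fixes a nonzero vector in the coadjoint module, then it lies in a proper subgroup of maximal rank. If it does not, then the product $x_1 \cdots x_t$ is a generic element of $G$, and so it generates a dense subgroup of a maximal torus. Either way, only subgroups of maximal rank matter. An inequality of Lusztig then allows us to replace a parabolic subgroup by its Levi factor. In type $E$ we combine this with an induction starting from ${\rm SL}_3$, which leaves at most two subgroups to test at each step. The only tables we need from the literature are the dimensions and closure order of unipotent classes \cite{LS,Spal} and, for $G_2$ and $F_4$, a few fusions of classes \cite{Law}.

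Several ideas are borrowed. The relation between the density of a product of classes and the centraliser of a generic tuple was studied by Gordeev \cite{Gor}, and the adjoint module gives a necessary condition for generation in \cite[Corollary 3.20]{BGG2}. Lemma \ref{l:stab} rests on an observation of Kac and Weisfeiler \cite{KW}. Passing to the closure of $X$ and inducting through a Levi subgroup is the strategy of \cite{Ger,BGG2}, and the first part of Lemma \ref{l:count} is the count behind \cite[Theorem 5]{BGG1}. Theorem \ref{t:crit}(i) develops the fibre argument of \cite[Proposition 2.10]{B} and \cite[Lemma 4.1]{BGG2}; the difference is that we need not know that $K$ is generated. Its comparison of numbers of parameters is in the spirit of Crawley-Boevey's work on quivers \cite{CB}.

\section{Preliminaries}\label{s:prel}

The problem is unaffected by isogenies, so we take $G$ to be simply connected. Let $T$ be a maximal torus, $r = \dim T$, and let $\mathfrak{t} \subseteq \g$ be the Lie algebras of $T$ and $G$. Reductive groups may be disconnected. Jordan forms are written as partitions.

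\subsection{Conjugacy classes}

A reductive group $H$ has finitely many unipotent classes \cite[I.4.1]{Spal}. Thus, for reductive $H \leqs G$, the dimension of $\bar{\C} \cap H$ is the largest dimension of an $H$-class in $\bar{\C}$. If $x$ lies in a parabolic subgroup, then its image in a Levi factor is a limit of conjugates of $x$. Similarly, if a unipotent element of a subsystem subgroup lies in $\bar{\C}$, then so does its component in each simple factor.

The following is \cite[Proposition 1.2(a)]{Lus}. It holds in every characteristic.

\begin{lem}[Lusztig]\label{l:lus}
Let $P=QL$ be a parabolic subgroup of a connected reductive group, with unipotent radical $Q$ and Levi factor $L$. If $\C$ is a conjugacy class of that group and $l \in L$, then $\dim(\C \cap Ql) \leqs \frac{1}{2}(\dim \C - \dim l^L)$.
\end{lem}

The next lemma will deal with elements outside the identity component of a subgroup.

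\begin{lem}\label{l:outer}
Let $H$ be a closed subgroup with Lie algebra $\h$ and let $x \in \bar{\C} \cap H$. If $\g/\h$ is a direct sum of $m$ subspaces of dimension $d$ that are cyclically permuted by $x$, then $\dim \C - \dim x^H \geqs (m-1)d$.
\end{lem}

\begin{proof}
The $C_G(x)$-orbit of the base point of $G/H$ is fixed pointwise by $x$. Its tangent space therefore lies in the fixed space of $x$ on $\g/\h$, which has dimension at most $d$. So $\dim C_G(x) - \dim C_H(x) \leqs d$, and hence $\dim x^G - \dim x^H \geqs md-d$.
\end{proof}

\subsection{Subgroup structure}

Let $\mathcal{H}$ be the set of proper closed subgroups of $G$ that contain a maximal torus. A closed subgroup containing $T$ is generated by root subgroups and a subgroup of $N_G(T)$ containing $T$, so $\mathcal{H}$ consists of finitely many conjugacy classes. By the Borel--Tits theorem \cite[Theorem 17.10]{MT}, a member of $\mathcal{H}$ that is not reductive lies in a proper parabolic subgroup. The reductive members are described by root subsystems and their stabilisers in the Weyl group. For $G_2$ and $F_4$, each of them lies in a conjugate of one of the following (see \cite{LSS}, or \cite[Table 10.3]{LS04}):
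\begin{equation}\label{e:list}
\begin{array}{ll}
G_2: & A_1\tA_1,\ A_2.2,\ \tA_2.2\ (p=3); \\
F_4: & B_4,\ D_4.S_3,\ A_2\tA_2.2,\ A_1C_3\ (p \ne 2),\ C_4\ (p=2),\ \tilde{D}_4.S_3\ (p=2).
\end{array}
\end{equation}

\begin{lem}\label{l:stab}
The stabiliser $G_f$ of a nonzero vector $f \in \g^*$ lies in a member of $\mathcal{H}$.
\end{lem}

\begin{proof}
If the orbit of $f$ is not closed, then $G_f$ lies in a proper parabolic subgroup by Kempf's theorem \cite[Section 3]{Kem}. So assume the orbit is closed.

Let $e_\alpha$ be the root vectors and $h_\alpha = [e_\alpha,e_{-\alpha}]$. As $G$ is simply connected, the $h_\alpha$ are nonzero and span $\mathfrak{t}$. A functional fixed by $G$ vanishes on each $e_\alpha$ and on $[\g,\g]$, so it is zero. Thus $G_f \ne G$, and it remains to show that $G_f$ contains a maximal torus.

Identify $\mathfrak{t}^*$ with the zero weight space of $\g^*$, and choose $f_0 \in \mathfrak{t}^*$ with $f_0(h_\alpha) \ne 0$ for all $\alpha$. Each $e_\alpha f_0$ is then a nonzero vector of weight $\alpha$, so $\g f_0 + \mathfrak{t}^* = \g^*$. Hence the conjugates of $\mathfrak{t}^*$ are dense in $\g^*$. The sum $U$ of $\mathfrak{t}^*$ and the positive weight spaces is stable under a Borel subgroup, so the union of its conjugates is closed and therefore equals $\g^*$. We may thus assume $f \in U$. Taking the limit along a regular dominant cocharacter, we find a point of $\mathfrak{t}^*$ in the closed orbit of $f$. This point is fixed by $T$.
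\end{proof}

\subsection{Topological generation}

For a closed subgroup $H$, let $X_H$ be the set of $x \in X$ such that $G(x)$ lies in a conjugate of $H$. We call a proper closed subgroup $H$ an \emph{obstruction} for $X$ if $X_H$ is dense in $X$. Any proper closed overgroup of an obstruction is an obstruction.

\begin{lem}\label{l:dim}
If $H$ is an obstruction for $X$, then $\dim G(y) \leqs \dim H$ for all $y \in \bar{X}$.
\end{lem}

\begin{proof}
Embed $G$ in ${\rm GL}(V)$ and let $R_n$ be the space of polynomial functions of degree at most $n$ on ${\rm End}(V)$. For a closed subgroup $S$, let $h_S(n)$ be the dimension of the restriction of $R_n$ to $S$. This Hilbert function is unchanged by conjugating $S$, and for large $n$ it is a polynomial of degree $\dim S$. Now $h_{G(y)}(n)$ is the rank of the matrix $(f(w(y)))$, where $f$ runs over a basis of $R_n$ and $w$ over all group words. So the condition $h_{G(y)}(n) \leqs h_H(n)$ is closed in $y$. It holds on $X_H$ for every $n$, hence on $\bar{X}$.
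\end{proof}

\begin{prop}\label{p:obs}
If $\Delta$ is empty, then $X$ has an obstruction $H \in \mathcal{H}$. We may take $H$ to be either a maximal parabolic subgroup, or a reductive subgroup lying in no proper parabolic subgroup.
\end{prop}

\begin{proof}
Suppose no member of $\mathcal{H}$ is an obstruction. As there are finitely many up to conjugacy, some non-empty open subset $X_0 \subseteq X$ avoids $X_H$ for all $H \in \mathcal{H}$. Let $x \in X_0$. By Lemma \ref{l:stab}, $G(x)$ fixes no nonzero vector in $\g^*$, which means that $\sum_i (1-\Ad x_i)\g = \g$.

Consider the map $G^t \to G$ sending $(g_1,\ldots,g_t)$ to $g_1x_1g_1^{-1} \cdots g_tx_tg_t^{-1}$. After right translation, the image of its differential at the identity is
\[
\sum_i \Ad(x_1 \cdots x_{i-1})(1-\Ad x_i)\g = \sum_i (1-\Ad x_i)\g = \g.
\]
The first equality follows by induction, since $x_1, \ldots, x_{i-1}$ act trivially on $\g$ modulo the sum of the first $i-1$ terms. So the multiplication map $\mu: X \to G$ is dominant, and $\mu(X_0)$ contains a non-empty open subset of $G$.

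By our hypothesis on $k$, the group $k^\times$ contains $r$ multiplicatively independent elements. They give an element $s \in T$ such that each power $s^n$ with $n \ne 0$ generates a dense subgroup of $T$. The conjugates of these powers are dense in $G$, so one of them equals $\mu(z)$ for some $z \in X_0$. Then $G(z)$ contains a maximal torus and is not in $\mathcal{H}$, so $z \in \Delta$. This proves the first assertion, and the second follows by passing to an overgroup.
\end{proof}

\begin{cor}\label{c:rules}
Suppose $(\C_1, \ldots, \C_t)$ generates. Then so does every tuple obtained by
\begin{itemize}
\item[{\rm (i)}] replacing an entry $\C$ by a class $\C' \su \C$;
\item[{\rm (ii)}] appending further classes; or
\item[{\rm (iii)}] replacing an entry $\C$ by two classes $\C',\C''$ with $\C \subseteq \C' \cdot \C''$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i), which is also in \cite[Lemma 2.2]{BGG2}, follows from Lemma \ref{l:dim} and Proposition \ref{p:obs}. The other parts are clear.
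\end{proof}

To apply (iii), let $J$ be a base of a subsystem. The product of the root elements $x_\alpha(1)$ for $\alpha \in J$, in any order, is regular unipotent in the subsystem subgroup \cite[Section 3]{St1}. Calling its $G$-class $\C(J)$, we get
\begin{equation}\label{e:prod}
\C(J) \subseteq \C(J') \cdot \C(J'') \quad \mbox{whenever } J = J' \sqcup J''.
\end{equation}

\section{Dimension counts}\label{s:count}

In the first lemma, $G$ may be any connected semisimple group and the classes may be trivial.

\begin{lem}\label{l:count}
If $H$ is an obstruction for $X$, then $\delta_H(X) \leqs \dim G/H$. If $H$ is parabolic with Levi factor $L$, then also $\delta_L(X) \leqs \dim G/L$.
\end{lem}

\begin{proof}
The conjugation map $G \times \prod_i (\C_i \cap H) \to X$ has dense image $X_H$, and it is constant on the orbits of a free action of $H$. Hence
\[
\sum_i \big(\dim \C_i - \dim(\C_i \cap H)\big) \leqs \dim G/H,
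\]
which gives the first assertion. If $H = QL$ is parabolic, then $\C_i \cap H$ projects into $\bar{\C}_i \cap L$. Applying Lemma \ref{l:lus} to each of the finitely many $L$-classes there, we get
\[
\dim(\C_i \cap H) \leqs \tfrac{1}{2}\big(\dim \C_i + \dim(\bar{\C}_i \cap L)\big) = \dim \C_i - \tfrac{1}{2}\delta_L(\C_i).
\]
As $\dim G/H = \frac{1}{2}\dim G/L$, the second assertion follows.
\end{proof}

We need two facts about the affine quotient $\pi_K: K^t \to K^t/\!\!/K$ of a connected semisimple group $K$ acting by simultaneous conjugation.
\begin{itemize}
\item If the entries of $y \in K^t$ lie in no common proper parabolic subgroup, then $y^K$ is closed of dimension $\dim K$ \cite[Proposition 16.7]{Ri}. Any other orbit in the fibre of $\pi_K$ through $y$ would have $y^K$ in its boundary, so this fibre is $y^K$.
\item If $K \leqs G$, then the natural morphism $K^t/\!\!/K \to G^t/\!\!/G$ is finite. This is due to Vinberg \cite{Vin} for $p=0$ and to Martin \cite{Mar} for $p>0$.
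\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Part (ii) follows from Proposition \ref{p:obs} and Lemma \ref{l:count}.

For (i), take $K$ of least dimension with $\delta_K(X) \leqs \dim G/K$, allowing $K=1$. Let $\D_i$ be a $K$-class of largest dimension in $\bar{\C}_i \cap K$ and set $Y = \D_1 \times \cdots \times \D_t$. The hypothesis says that
\begin{equation}\label{e:mod}
\dim Y - \dim K \geqs \dim X - \dim G.
\end{equation}
Suppose a parabolic subgroup of $K$, with Levi factor $M$, is an obstruction for $Y$. Its derived group $M'$ contains every unipotent element of $M$, so Lemma \ref{l:count} gives
\[
\delta_{M'}(X) \leqs \delta_K(X) + \delta_M(Y) \leqs \dim G/K + \dim K/M \leqs \dim G/M'.
\]
This contradicts the choice of $K$. So some $y \in Y$ lies in no proper parabolic subgroup of $K$. The fibre of $\pi_K$ through $y$ has dimension $\dim K$, so the closed set $\pi_K(\bar{Y})$ has dimension at least $\dim Y - \dim K$. By finiteness and \eqref{e:mod}, $\pi_G(\bar{Y})$ is closed of dimension at least $\dim X - \dim G$.

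Now suppose $x \in \Delta$. Its orbit has dimension $\dim G$, so the same is true of a generic orbit in $\bar{X}$. Thus the irreducible variety $\pi_G(\bar{X})$ has dimension at most $\dim X - \dim G$, and therefore equals $\pi_G(\bar{Y})$. But the fibre of $\pi_G$ through $x$ is $x^G$. So $x$ is conjugate to an element of $K^t$, which is absurd.
\end{proof}

The last lemma of this section provides the inductive step in type $E$.

\begin{lem}\label{l:ind}
Let $L$ be a maximal proper Levi subgroup with derived group $K$. Suppose that $G(y) = K$ for some $y \in \bar{X}$, and that $\delta_L(X) > \dim G/L$. Then every obstruction for $X$ has dimension at least $\dim K$ and lies in no proper parabolic subgroup.
\end{lem}

\begin{proof}
The bound on the dimension is Lemma \ref{l:dim}. Suppose a proper parabolic subgroup $P$ is an obstruction. As $G/P$ is complete, the tuples with a common fixed point on $G/P$ form a closed set. So $K$ has a fixed point. The torus $Z(L)^0$ acts on the complete variety of $K$-fixed points, so it fixes one of them by Borel's theorem. Thus $L$ lies in a conjugate of $P$, and by maximality it is a Levi factor of that conjugate. This contradicts Lemma \ref{l:count}.
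\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Dimensions of unipotent classes are taken from \cite[Tables 22.1.1--22.1.5]{LS}, with \cite[Chapters 3 and 4]{LS} for classical groups. Closure relations are taken from \cite[Sections II.10 and IV.2]{Spal}. Tuples are considered up to reordering, and up to graph automorphisms for $(G_2,3)$ and $(F_4,2)$.

\subsection{The tuples with $\Delta$ empty}\label{ss:empty}

Let $X$ be an entry of Table \ref{tab:max} and let $K$ be the subsystem subgroup listed beside it. For each class $\C$ that occurs, Table \ref{tab:wit} gives a $K$-class $\D \subseteq \bar{\C}$, so $\delta_K(\C) \leqs \dim \C - \dim \D$. Adding these bounds gives the following.
\[
\begin{array}{c|cccccc}
(G,K) & (G_2,A_2) & (F_4,B_4) & (E_6,D_5) & (E_7,E_6) & (E_7,D_6) & (E_8,E_7) \\ \hline
\delta_K(X) \leqs & 6 & 16 & 32 & 54 & 66 & 114 \\
\dim G/K & 6 & 16 & 33 & 55 & 67 & 115
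\end{array}
\]
So $\Delta$ is empty by Theorem \ref{t:crit}(i). By Corollary \ref{c:rules}(i), it is also empty for every tuple below $X$.

For the rest of the proof, call a tuple \emph{unlisted} if it satisfies (a) or (b) in Theorem \ref{t:main} and lies below no entry of Table \ref{tab:max}. We must show that unlisted tuples generate. In each group we treat a few tuples directly and obtain the others from Corollary \ref{c:rules}.

\subsection{$G=G_2$}

Let $\C$ be the $8$-dimensional class, which is $\tA_1$ if $p \ne 3$ and $(\tA_1)_3$ if $p=3$.

\begin{prop}\label{p:g2}
The pair $(A_1,G_2)$ generates for all $p$, and $(\C,\C)$ generates if $p \ne 2$.
\end{prop}

\begin{proof}
By Proposition \ref{p:obs} and Lemma \ref{l:count}, it is enough to show that $\delta_H(X) > \dim G/H$ when $H$ is a maximal Levi subgroup or one of the groups in \eqref{e:list}. The two varieties $X$ have dimensions $18$ and $16$. If $H$ is a Levi subgroup, then its unipotent classes have dimension at most $2$, so $\delta_H(X) \geqs 12 > 10$.

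Consider $(A_1,G_2)$. If $H = A_1\tA_1$, then $\delta_H(X) \geqs 18-8 > 8$. Now let $H = A_2.2$ or $\tA_2.2$, so $\dim G/H = 6$. An $H^0$-class in the closure of $A_1$ that lies in $H^0$ has dimension at most $4$. A unipotent element outside $H^0$ exists only if $p=2$, and it swaps the two $3$-dimensional summands of $\g/\h$. So $\delta_H(A_1) \geqs 2$, using Lemma \ref{l:outer}. Each coset of $H^0$ contains an element centralising a nontrivial subtorus of $T$, so it does not consist of unipotent elements. Hence the unipotent variety of $H$ has dimension at most $7$, and $\delta_H(X) \geqs 2+5>6$.

Consider $(\C,\C)$ with $p \ne 2$. The regular unipotent elements of $A_1\tA_1$, $A_2$ and $\tA_2$ lie in $G_2(a_1)$ \cite{Law}, so they are not in $\bar{\C}$. Thus $\delta_H(X) \geqs 12 > 8$ for $H=A_1\tA_1$, and $\delta_H(X) \geqs 8>6$ for the other two groups.
\end{proof}

An unlisted pair lies above $(A_1,G_2)$ or $(\C,\C)$. A longer unlisted tuple has a subtuple lying above $(A_1,A_1,\tA_1)$ or $(A_1,A_1,A_1,A_1)$. By \eqref{e:prod} we have $G_2 \subseteq A_1 \cdot \tA_1$ and $G_2(a_1) \subseteq A_1 \cdot A_1$. The first inclusion shows that the triple generates. The second reduces the quadruple to the triple, since $G_2(a_1) \su \tA_1$. This proves Theorem \ref{t:main} for $G_2$.

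\subsection{$G=F_4$}

\begin{prop}\label{p:f4}
The following tuples generate.
\begin{itemize}
\item[{\rm (i)}] If $p \ne 2$: $(\tA_1,\tA_2A_1)$, $(A_1\tA_1,\tA_2)$, $(A_1\tA_1,A_2\tA_1)$, and also $(A_1,C_3)$ if $p \ne 3$.
\item[{\rm (ii)}] If $p=2$: $(A_1,\tA_1,A_1\tA_1)$ and $((\tA_1)_2,(\tA_1)_2,(\tA_1)_2)$.
\end{itemize}
\end{prop}

\begin{proof}
Again we need $\delta_H(X) > \dim G/H$ for the groups in \eqref{e:list} and the four maximal Levi subgroups. The Levi subgroup $C_3T_1$ has codimension $30$ and lies in $A_1C_3$. The two Levi subgroups of type $A_2A_1T_1$ have codimension $40$ and lie in $A_2\tA_2$. If $p=2$, then a graph automorphism preserves both tuples, so we may ignore $C_4$, $\tilde{D}_4.S_3$ and $C_3T_1$. It therefore suffices to show that $\delta_H(X)>N$ in each row of the array below, whose entries are lower bounds for $\delta_H(\C)$.
{\small
\[
\begin{array}{lc|ccccccc|cccc}
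 & & \multicolumn{7}{c|}{p \ne 2} & \multicolumn{4}{c}{p=2} \\
H & N & A_1 & \tA_1 & A_1\tA_1 & \tA_2 & A_2\tA_1 & \tA_2A_1 & C_3 & A_1 & \tA_1 & (\tA_1)_2 & A_1\tA_1 \\ \hline
\dim \C & & 16 & 22 & 28 & 30 & 34 & 36 & 42 & 16 & 16 & 22 & 28 \\ \hline
B_4 & 16 & 4 & 6 & 8 & 10 & 10 & 12 & 14 & 4 & 8 & 6 & 8 \\
D_4.S_3 & 24 & 6 & 10 & 12 & 14 & 16 & 16 & 20 & 6 & 9 & 10 & 12 \\
B_3T_1 & 30 & 8 & 12 & 16 & 18 & 20 & 22 & 26 & 8 & 10 & 12 & 16 \\
A_1C_3 & 30 & 10 & 12 & 16 & 16 & 20 & 20 & 24 & & & & \\
A_2\tA_2.2 & 40 & 12 & 18 & 20 & 22 & 24 & 24 & 30 & 12 & 12 & 18 & 18
\end{array}
\]}%
In the column for $C_3$ we assume $p \ne 3$. For each tuple in the statement, the sum exceeds $N$ in every row, so it remains to justify the entries.

The first four rows are read off from Table \ref{tab:f4}, by taking the largest $H$-class whose $G$-class lies below $\C$. For $p=2$, every involution in $D_4.S_3$ is conjugate into $D_4.2<B_4$. For $p=3$ there are also unipotent elements outside $D_4$. These cyclically permute the three $8$-dimensional summands of $\g/\h$, so Lemma \ref{l:outer} gives the bound $16$ for them.

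Now let $H = A_2\tA_2.2$. The unipotent classes of each factor have dimensions $0$, $4$ and $6$. A non-regular class of $H^0$ is regular in a Levi subgroup of $G$, so it has the evident label in $G$. The regular class has dimension $12$ and, for $p \ne 2$, lies above $\tA_2A_1$. Finally, if $p=2$ then an involution outside $H^0$ swaps the two $18$-dimensional summands of $\g/\h$, and Lemma \ref{l:outer} gives the bound $18$.
\end{proof}

First assume $p \ne 2$. The smallest nontrivial classes are $A_1 \pr \tA_1 \pr A_1\tA_1$, and all others lie above these. Every class $\C$ satisfies:
\begin{itemize}
\item $\C \pr A_2$, or $\C \su \tA_2$, or $\C \su A_2\tA_1$;
\item $\C \pr \tA_2$, or $\C \pr B_2$, or $\C \su \tA_2A_1$;
\item $\C \pr B_3$, or $\C \su C_3$.
\end{itemize}
So an unlisted pair lies above a pair in Proposition \ref{p:f4}(i). Here we note that no class of elements of order $3$ lies above $C_3$. An unlisted triple lies above one of
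\[
(A_1,A_1,\tA_2), \quad (A_1,A_1,A_2\tA_1), \quad (A_1,\tA_1,A_1\tA_1), \quad (\tA_1,\tA_1,\tA_1).
\]
These reduce to Proposition \ref{p:f4}(i) on merging the first two entries, because \eqref{e:prod} gives
\[
A_1 \cdot A_1 \supseteq A_2 \su A_1\tA_1, \qquad A_1 \cdot \tA_1 \supseteq B_2 \su A_2\tA_1, \qquad \tA_1 \cdot \tA_1 \supseteq C_3(a_1) \su \tA_2A_1.
\]
For the last inclusion, take $J' = \{\beta_1,\beta_3\}$ and $J'' = \{\beta_4\}$, where $\beta_1, \ldots, \beta_4$ is the standard base of $B_4$. The three Jordan forms involved are $2^41$, $31^6$ and $52^2$.

If $p=2$, then the involution classes are $A_1, \tA_1 \pr (\tA_1)_2 \pr A_1\tA_1$. So an unlisted triple lies above a triple in Proposition \ref{p:f4}(ii).

Finally, for any $p$, an unlisted tuple with $t \geqs 4$ has a subtuple lying above
\[
(A_1,A_1,A_1,\tA_1), \quad (A_1,A_1,\tA_1,\tA_1) \quad \mbox{or} \quad (A_1,A_1,A_1,A_1,A_1).
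\]
The relations $A_1 \cdot A_1 \supseteq A_2 \su A_1\tA_1$ and $A_1 \cdot \tA_1 \supseteq A_1\tA_1$ reduce the two quadruples to $(A_1,\tA_1,A_1\tA_1)$, and the quintuple to the first quadruple. This proves Theorem \ref{t:main} for $F_4$.

\subsection{$G=E_6$, $E_7$ or $E_8$}

In $E_7$ we now write $A_1^3$ for $(A_1^3)^{(2)}$, the class of this type that meets $E_6$. Four families of pairs will be needed:
\[
\begin{array}{llll}
{\rm I}: & (A_1,A_4A_{r-5}); & \quad {\rm II}: & (A_1^2,A_2^2A_1) \mbox{ if } r \leqs 7, \ (A_1^2,A_2^2A_1^2) \mbox{ if } r=8; \\
{\rm III}: & (A_1^3,A_2A_1^{r-5}); & \quad {\rm IV}: & (A_1^4,A_1^4) \mbox{ if } r \geqs 7.
\end{array}
\]

\begin{prop}\label{p:e}
For all $p$, every pair $(\C_1,\C_2)$ in Table \ref{tab:ind} generates. In particular, the pairs {\rm I}, {\rm II} and {\rm III} generate.
\end{prop}

\begin{proof}
We work down the table. In the first row, $G = {\rm SL}_3$ and $\delta_L(X) = 6>4$ for $L = {\rm GL}_2$, so no parabolic subgroup is an obstruction. As $L$ is self-normalising, only $N_G(T)$ remains. Its nontrivial unipotent elements are transvections if $p=2$ and regular if $p=3$, and there are none otherwise. So it does not meet both classes, and the pair generates by Proposition \ref{p:obs}.

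In each later row, $K$ is the derived group of a maximal Levi subgroup $L$, and $(\D_1,\D_2)$ lies above an earlier row. So $\bar{X}$ contains a pair $y$ with $G(y)=K$. The table also shows that $\delta_L(X) > \dim G/L$. Suppose $\Delta$ is empty. By Proposition \ref{p:obs} and Lemma \ref{l:ind}, there is a reductive obstruction $H \in \mathcal{H}$ that lies in no proper parabolic subgroup and has $\dim H \geqs \dim K$. Thus $H^0$ has at least as many roots as $K$.

By the Borel--de Siebenthal list of subsystems \cite[Section 13.2]{MT}, the root system of $H^0$ has type $K$, apart from the further possibilities $D_4$ for $(G,K) = (D_5,A_4)$, $A_1A_5$ and $D_5$ for $(E_6,A_5)$, and $A_1E_7$ for $(E_8,E_7)$. The Levi subgroups $A_{n-1}T_1<A_n$, $A_4T_1<D_5$ and $D_5T_1<E_6$ are self-normalising, so none of them is $H^0$. Three cases remain.

\smallskip
\emph{Case 1. $(G,K) = (E_6,A_5)$ or $(E_8,E_7)$, and $H \leqs N_G(K) = A_1K$.} Unipotent classes of $A_1$ have dimension at most $2$, so $\delta_{A_1K}(\C_i) \geqs \delta_L(\C_i)-2$. In these rows $\delta_L(X) = \dim G/L+4$. Hence $\delta_{A_1K}(X) \geqs \dim G/L > \dim G/A_1K$, contrary to Lemma \ref{l:count}.

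\smallskip
\emph{Case 2. $G = D_5$ and $H = D_4T_1.2$.} The natural module has a $2$-dimensional direct summand for $H$. So $H$ does not meet the class $A_4$, whose Jordan form is $5^2$.

\smallskip
\emph{Case 3. $G=E_7$ and $H = L.2 = E_6T_1.2$.} We claim that $\C_i \cap H \subseteq L$. Then $L$ is an obstruction, which contradicts Lemma \ref{l:ind}. The claim is clear unless $p=2$. In that case, let $V$ be the $56$-dimensional module. A unipotent element $x \in H \setminus L$ swaps the sum of the positive $T_1$-weight spaces of $V$ with the sum of the negative ones. So $V$ is induced from $\langle x^2 \rangle$ to $\langle x \rangle$, and all Jordan blocks of $x$ have even size. However, each $\C_i$ meets a Levi subgroup $E_6T_1$ or $A_4A_2T_1$. The top weight space of its central torus is a direct summand of $V$ of dimension $1$ or $3$, respectively. So the elements of $\C_i$ have a block of odd size, and the claim follows.
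\end{proof}

\begin{prop}\label{p:four}
If $p \ne 2$ and $G = E_7$ or $E_8$, then $(A_1^4,A_1^4)$ generates.
\end{prop}

\begin{proof}
The class $\C = A_1^4$ has dimension $\frac{1}{2}(\dim G + r)$ and does not lie above $A_2$. If $\Delta$ is empty, then Theorem \ref{t:crit}(ii) gives a reductive $H \in \mathcal{H}$ and an $H^0$-class $\D \subseteq \bar{\C} \cap H$ with
\begin{equation}\label{e:borel}
\dim \D \geqs \tfrac{1}{2}(\dim H + r).
\end{equation}
In each of two cases we will show that $\C \su A_2$, which is a contradiction.

First suppose that $x \in \D$ lies outside $H^0$. Then $p>0$, and all elements of $\bar{\C}$ have order dividing $p$. Every automorphism of $H^0$ normalises a Borel subgroup \cite[Theorem 7.2]{St2}, so we may assume that $x$ normalises a Borel subgroup $UT$ of $H^0$. Write $x = un$, where $u \in U$ and $n$ normalises $U$ and $T$. The sum of the positive coroots of $H^0$ centralises $n$ and contracts $U$, so $n \in \bar{\C}$. As $n \notin T$, its image in the Weyl group has odd prime order $p$. By \cite{Car}, every such element of $W(E_7)$ or $W(E_8)$ is a Coxeter element of a subsystem of type $A_{p-1}^j$. If $M$ is the corresponding semisimple subgroup, then $n \in TM$, and so $n \in M$ because $n$ is unipotent. Each component of $n$ is a monomial matrix in ${\rm SL}_p$ inducing a $p$-cycle, so it is regular unipotent. Hence $\C \su A_2$.

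Now suppose $\D \subseteq H^0$. Let $S$ be a simple factor of $H^0$ and let $\D_S$ be the component of $\D$ in $S$, which does not lie above $A_2$. We compare $\dim \D_S$ with $b(S) = \frac{1}{2}(\dim S + \operatorname{rk} S)$.
\begin{itemize}
\item If $S = A_{m-1}$, then all Jordan blocks have size at most $2$. So $\dim \D_S \leqs m^2/2 \leqs b(S)$, and the second inequality is strict unless $m=2$.
\item If $S = D_m$ with $m \geqs 4$, then the Jordan form is $2^{2a}1^c$ or $32^{2a}1^c$. So $\dim \D_S \leqs m^2 = b(S)$, with equality only for $32^{m-2}1$ with $m$ even. This is the class of a product of root elements for $m/2+1$ orthogonal roots.
\item If $S = E_6$, then $\dim \D_S \leqs 40 < b(S)$. If $S = E_7$, then $\dim \D_S \leqs 70 = b(S)$, with equality only for $A_1^4$.
\end{itemize}
So \eqref{e:borel} forces $H^0$ to be semisimple, with $\dim \D_S = b(S)$ for each $S$. In every case of equality, $\D_S$ contains a product of root elements for at least $\frac{1}{2}(\operatorname{rk} S+1)$ orthogonal roots. If $r=7$, then $H^0$ has at least two factors. So for both values of $r$, the class $\D$ contains such a product for at least five orthogonal roots.

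All subsystems of type $A_1^5$ in $G$ are conjugate \cite{Car}, and one lies in $D_4A_1$. So four of our roots lie in a subsystem $D_4$. As $p \ne 2$, the product of the four root elements has Jordan form $3^21^2$ in $D_4$, so it lies in the class $A_2$. Hence $\C \su A_2$.
\end{proof}

We can now finish the proof. Every nontrivial class other than $A_1$ lies above $A_1^2$. In each column below, every class either lies above the class in the upper line or lies below one of the classes in the lower line.
{\small
\[
\begin{array}{l|c|c|c|c|c} \hline
E_6 & A_1^3 & & A_2A_1 & A_2^2A_1 & A_4A_1 \\
 & A_1^2 & & A_2 & A_2^2,\ A_3 & A_4,\ D_4 \\ \hline
E_7 & A_1^3 & A_1^4 & A_2A_1^2 & A_2^2A_1 & A_4A_2 \\
 & (A_1^3)^{(1)} & (A_1^3)^{(1)},\ A_2 & A_2A_1 & A_2A_1^3,\ (A_3A_1)^{(1)} & (A_5)^{(1)},\ D_5(a_1) \\ \hline
E_8 & A_1^3 & A_1^4 & A_2A_1^3 & A_2^2A_1^2 & A_4A_3 \\
 & A_1^2 & A_2 & A_3 & D_4 & D_4A_2,\ D_5 \\ \hline
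\end{array}
\]}%
Comparing with Table \ref{tab:max}, we see that an unlisted pair lies above one of I--IV. Since $p \ne 2$ when $t=2$, it generates.

Similarly, an unlisted triple lies above one of the triples in the following list. Each of these reduces to II or III by the relation shown, which comes from \eqref{e:prod} and is valid for all $p$.
\[
\begin{array}{llll}
r = 6,7,8: & (A_1,A_1,A_2A_1^{r-5}) & A_1 \cdot A_1 \supseteq A_2 \su A_1^3 & {\rm III} \\
r = 6,7: & (A_1,A_1^2,A_1^3) & A_1 \cdot A_1^2 \supseteq A_3 \su A_2A_1^{r-5} & {\rm III} \\
r = 6,7: & (A_1^2,A_1^2,A_1^2) & A_1^2 \cdot A_1^2 \supseteq A_4 \su A_2^2A_1 & {\rm II} \\
r = 8: & (A_1^2,A_1^2,A_1^2) & A_1^2 \cdot A_1^2 \supseteq A_4 \su A_2^2A_1^2 & {\rm II} \\
r = 8: & (A_1,A_1^2,A_1^4) & A_1 \cdot A_1^4 \supseteq D_4A_1 \su A_2^2A_1^2 & {\rm II} \\
r = 8: & (A_1,A_1^3,A_1^3) & A_1 \cdot A_1^3 \supseteq D_4 \su A_2A_1^3 & {\rm III}
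\end{array}
\]
An unlisted quadruple lies above $(A_1,A_1,A_1,A_1^2)$ if $r \leqs 7$, and above $(A_1,A_1,A_1,A_1^3)$ or $(A_1,A_1,A_1^2,A_1^2)$ if $r=8$. If $t \geqs 5$, then the first five entries lie above $(A_1,A_1,A_1,A_1,A_1)$. In each case the relation $A_1 \cdot A_1 \supseteq A_2 \su A_1^3$ reduces the tuple to a shorter one that has already been treated. The proof of Theorem \ref{t:main} is complete. \qed

\section{The tables}\label{s:tab}

In Tables \ref{tab:wit} and \ref{tab:ind}, apart from the row for $G_2$, each $K$-class $\D$ meets a Levi subgroup of $G$ in a class with a Bala--Carter label, or is listed in Table \ref{tab:f4}. So its $G$-class is known, and the containment $\D \subseteq \bar{\C}$ is read from the closure order. The same applies to the maximality of $\D_i$ in Table \ref{tab:ind}. For example, every unipotent class of $E_7$ of dimension greater than $106$ lies above a class of type $A_5$ or $D_4$, and in $E_8$ neither of these lies below $A_4A_3$.

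Table \ref{tab:f4} records fusions from \cite{Law}, with involutions named as in \cite{AS}. The groups $D_4$ and $B_3$ are the standard subgroups of $B_4$.

\begin{table}[h]
{\small
\[
\begin{array}{ll} \hline
(G,K) & \C:\ \dim \C - \dim \D\ \ [\D] \\ \hline
(G_2,A_2) & A_1:\ 6-4\ [21], \quad G_2(a_1):\ 10-6\ [3] \\
(F_4,B_4),\ p \ne 2 & A_1:\ 16-12\ [2^21^5], \quad \tA_1:\ 22-16\ [2^41], \quad A_2:\ 30-22\ [3^21^3], \\
 & \tA_2:\ 30-20\ [32^21^2], \quad B_2:\ 36-26\ [4^21], \quad B_3:\ 42-30\ [71^2] \\
(F_4,B_4),\ p=2 & A_1:\ 16-12\ [a_2], \quad (\tA_1)_2:\ 22-16\ [a_4], \quad A_1\tA_1:\ 28-20\ [c_4] \\
(E_6,D_5) & A_1:\ 22-14\ [2^21^6], \quad A_1^2:\ 32-20\ [2^41^2], \quad A_2:\ 42-26\ [3^21^4], \\
 & A_2^2:\ 48-28\ [3^22^2], \quad A_3:\ 52-32\ [4^21^2], \\
 & A_4:\ 60-36\ [5^2], \quad D_4:\ 60-36\ [71^3] \\
(E_7,E_6) & A_1:\ 34-22, \quad A_2:\ 66-42, \quad A_2A_1:\ 76-46, \\
 & (A_5)^{(1)}:\ 102-60\ [A_4], \quad D_5(a_1):\ 106-64 \\
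(E_7,D_6) & A_1:\ 34-18\ [2^21^8], \quad (A_1^3)^{(1)}:\ 54-30\ [2^6], \\
 & A_2A_1^3:\ 84-42\ [3^31^3], \quad (A_3A_1)^{(1)}:\ 86-46\ [4^22^2] \\
(E_8,E_7) & A_1:\ 58-34, \quad A_1^2:\ 92-52, \quad A_2:\ 114-66, \quad A_3:\ 148-84, \\
 & D_4:\ 168-96, \quad D_4A_2:\ 198-108\ [D_5(a_1)A_1], \quad D_5:\ 200-112 \\ \hline
\end{array}
\]}
\caption{The $K$-classes $\D \subseteq \bar{\C}$ used in Section \ref{ss:empty}. If $\D$ is not shown, it has the same label as $\C$. Where a Jordan form gives two classes of $D_6$, we take the one contained in $\C$. For $p=2$ only tuples with $t \geqs 3$ are needed, and then $\D$ is regular in a Levi subgroup of type $A$ when $G = E_r$.}
\label{tab:wit}
\end{table}

\begin{table}[h]
{\small
\[
\begin{array}{llc|llc|cc} \hline
G & (\C_1,\C_2) & \dim \C_i & K & (\D_1,\D_2) & \dim \D_i & \delta_L(X) & \dim G/L \\ \hline
A_2 & (A_1,A_2) & 4,\ 6 & A_1 & (A_1,A_1) & 2,\ 2 & 6 & 4 \\
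A_3 & (A_1,A_3) & 6,\ 12 & A_2 & (A_1,A_2) & 4,\ 6 & 8 & 6 \\
 & (A_1^2,A_2) & 8,\ 10 & A_2 & (A_1,A_2) & 4,\ 6 & 8 & 6 \\
A_4 & (A_1,A_4) & 8,\ 20 & A_3 & (A_1,A_3) & 6,\ 12 & 10 & 8 \\
 & (A_1^2,A_2A_1) & 12,\ 16 & A_3 & (A_1^2,A_2) & 8,\ 10 & 10 & 8 \\
A_5 & (A_1^2,A_2^2) & 16,\ 24 & A_4 & (A_1^2,A_2A_1) & 12,\ 16 & 12 & 10 \\
 & (A_1^3,A_2A_1) & 18,\ 22 & A_4 & (A_1^2,A_2A_1) & 12,\ 16 & 12 & 10 \\
D_5 & (A_1,A_4) & 14,\ 36 & A_4 & (A_1,A_4) & 8,\ 20 & 22 & 20 \\
E_6 & (A_1,A_4A_1) & 22,\ 62 & D_5 & (A_1,A_4) & 14,\ 36 & 34 & 32 \\
 & (A_1^2,A_2^2A_1) & 32,\ 54 & A_5 & (A_1^2,A_2^2) & 16,\ 24 & 46 & 42 \\
 & (A_1^3,A_2A_1) & 40,\ 46 & A_5 & (A_1^3,A_2A_1) & 18,\ 22 & 46 & 42 \\
E_7 & (A_1,A_4A_2) & 34,\ 106 & E_6 & (A_1,A_4A_1) & 22,\ 62 & 56 & 54 \\
 & (A_1^2,A_2^2A_1) & 52,\ 90 & E_6 & (A_1^2,A_2^2A_1) & 32,\ 54 & 56 & 54 \\
 & (A_1^3,A_2A_1^2) & 64,\ 82 & E_6 & (A_1^3,A_2A_1^2) & 40,\ 50 & 56 & 54 \\
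E_8 & (A_1,A_4A_3) & 58,\ 200 & E_7 & (A_1,A_4A_2) & 34,\ 106 & 118 & 114 \\
 & (A_1^2,A_2^2A_1^2) & 92,\ 168 & E_7 & (A_1^2,A_2^2A_1) & 52,\ 90 & 118 & 114 \\
 & (A_1^3,A_2A_1^3) & 112,\ 154 & E_7 & (A_1^3,A_2A_1^3) & 64,\ 84 & 118 & 114 \\ \hline
\end{array}
\]}
\caption{The induction in Proposition \ref{p:e}. Here $L=KT_1$, and $\D_i$ is a $K$-class of largest dimension in $\bar{\C}_i$. In $E_7$, the label $A_1^3$ means $(A_1^3)^{(2)}$.}
\label{tab:ind}
\end{table}

\begin{table}[h]
{\footnotesize
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{l|cccccccccccc}
B_4,\ p \ne 2 & 2^21^5 & 31^6 & 2^41 & 32^21^2 & 3^21^3 & 3^3 & 51^4 & 4^21 & 52^2 & 531 & 71^2 & 9 \\ \hline
\mbox{$G$-class} & A_1 & \tA_1 & \tA_1 & A_1\tA_1 & A_2 & A_2\tA_1 & B_2 & B_2 & C_3(a_1) & F_4(a_3) & B_3 & F_4(a_1) \\
\mbox{dim in $B_4$} & 12 & 14 & 16 & 20 & 22 & 24 & 24 & 26 & 26 & 28 & 30 & 32 \\
\mbox{dim in $D_4$} & 10 & 12 & 12 & 16 & 18 & & 20 & 20 & & 22 & 24 & \\
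\mbox{dim in $B_3$} & 8 & 10 & & 12 & 14 & & 16 & & & & 18 &
\end{array}
\]
\[
\begin{array}{l|cccccc}
B_4,\ p=2 & a_2 & b_1 & c_2 & a_4 & b_3 & c_4 \\ \hline
\mbox{$G$-class} & A_1 & \tA_1 & (\tA_1)_2 & (\tA_1)_2 & A_1\tA_1 & A_1\tA_1 \\
\mbox{dim in $B_4$} & 12 & 8 & 14 & 16 & 18 & 20 \\
\mbox{dim in $D_4.2$} & 10 & 7 & 12 & 12 & 15 & 16 \\
\mbox{dim in $B_3$} & 8 & 6 & 10 & & 12 &
\end{array}
\]
\[
\begin{array}{l|cccccccc}
v \in C_3,\ p \ne 2 & 1^6 & 21^4 & 2^21^2 & 2^3 & 3^2 & 41^2 & 42 & 6 \\ \hline
\dim v^{C_3} & 0 & 6 & 10 & 12 & 14 & 14 & 16 & 18 \\
\mbox{$G$-class of $v$} & 1 & A_1 & \tA_1 & A_1\tA_1 & \tA_2 & B_2 & C_3(a_1) & C_3 \\
\mbox{$G$-class of $uv$} & A_1 & \tA_1 & A_1\tA_1 & A_2 & \tA_2A_1 & C_3(a_1) & F_4(a_3) & F_4(a_2)
\end{array}
\]}
\caption{Unipotent classes of $B_4$ and $A_1C_3$ in $G=F_4$. In the last part, $u$ is a nontrivial unipotent element of the factor $A_1$, so $\dim (uv)^{A_1C_3} = \dim v^{C_3}+2$.}
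\label{tab:f4}
\end{table}

\clearpage

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G.M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem{B} T.C. Burness, \emph{On the topological generation of exceptional groups by unipotent elements}, arXiv:2206.10150.

\bibitem{BGG1} T.C. Burness, S. Gerhardt and R.M. Guralnick, \emph{Topological generation of exceptional algebraic groups}, Adv. Math. \textbf{369} (2020), 107177.

\bibitem{BGG2} T.C. Burness, S. Gerhardt and R.M. Guralnick, \emph{Topological generation of simple algebraic groups}, J. Eur. Math. Soc. \textbf{27} (2025), 2865--2951.

\bibitem{Car} R.W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

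\bibitem{Ger} S. Gerhardt, \emph{Topological generation of special linear groups}, arXiv:1801.10065.

\bibitem{Gor} N.L. Gordeev, \emph{Products of conjugacy classes in algebraic groups I, II}, J. Algebra \textbf{173} (1995), 715--744, 745--779.

\bibitem{KW} V. Kac and B. Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. \textbf{38} (1976), 136--151.

\bibitem{Kem} G.R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Law} R. Lawther, \emph{Unipotent classes in maximal subgroups of exceptional algebraic groups}, J. Algebra \textbf{322} (2009), 270--293.

\bibitem{LSS} M.W. Liebeck, J. Saxl and G.M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

\bibitem{LS04} M.W. Liebeck and G.M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004), no. 802.

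\bibitem{LS} M.W. Liebeck and G.M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem{Lus} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem{Mar} B.M.S. Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003), 265--286.

\bibitem{Ri} R.W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem{Spal} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{St1} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'{E}S \textbf{25} (1965), 49--80.

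\bibitem{St2} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Vin} E.B. Vinberg, \emph{On invariants of a set of matrices}, J. Lie Theory \textbf{6} (1996), 249--269.

\end{thebibliography}

\end{document}
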